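\documentclass{article}

\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\bx}{\mathbf{x}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\m}{\mathsf{m}}
\newcommand{\eps}{\varepsilon}

\title{Counting rooted 3-connected bipartite planar maps by positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\paragraph{Abstract:}
We give a short proof of the theorem of Noy, Requil\'e and Ru\'e that the number of rooted 3-connected bipartite planar maps with $n$ edges is asymptotic to $t\,n^{-5/2}\gamma^n$, where $\gamma\approx 2.40958$ is algebraic of degree 10.
Like theirs, it begins with Bernardi and Bousquet-M\'elou's count of arbitrary bicoloured maps.
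The equation of degree 26 in the original proof, and the study of its discriminant, are replaced by a sign argument for a $2\times2$ matrix and a local switching of maps.
We also obtain a formula for $t$.
It gives $t\approx 0.00171$ and shows that the value previously stated is too large by a factor $\gamma$.

\section{Introduction}\label{sec:intro}

Tutte's census of planar maps~\cite{T63} proceeds by increasing connectivity: arbitrary maps are counted first, and two substitutions then lead to the 2-connected and the 3-connected ones.
For bipartite maps the first substitution still works~\cite{LW04}.
The second does not, because a bipartite map may have 3-connected components with odd cycles.

We fix some terminology.
Maps are planar, rooted at a directed edge, and taken up to orientation-preserving homeomorphism.
A \emph{2-connected} map has at least two edges and has neither a loop nor a cut vertex.
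A \emph{3-connected} map is simple, has at least four vertices, and stays connected when at most two vertices are removed.
We write $t_n$ for the number of 3-connected bipartite maps with $n$ edges, and $T(z)=\sum_n t_nz^n$.

\paragraph{From bicoloured to bipartite maps.}

Noy, Requil\'e and Ru\'e~\cite{NRR} overcame the obstacle by carrying an arbitrary, possibly improper, 2-colouring through both substitutions, and forbidding monochromatic edges only at the end.
Their input is the series of bicoloured maps found by Bernardi and Bousquet-M\'elou~\cite{BBM}.
They rework the proof in~\cite{BBM} to keep track of the colours at the root edge, and eliminate by computer until they reach the minimal polynomial of $T$, of degree 26 in $T$ and 85 in $z$.
They then locate the 242 roots of its discriminant and apply Newton's polygon algorithm.
The outcome is the following statement, in which we have corrected the value of $t$.

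\begin{theorem}\label{th:main}
As $n\to\infty$ we have $t_n\sim t\,n^{-5/2}\gamma^n$, where $t\approx 0.00171$, $\gamma=\rho^{-1}\approx 2.40958$, and $\rho\approx 0.41501$ is a root of the irreducible polynomial
\begin{align*}
\Pi(z)={}&82796609536z^{10}-125942890496z^9-278408523776z^8+430685329920z^7\\
&+381960569664z^6-519574865472z^5-253658186064z^4+253489557672z^3\\
&+78314553945z^2-51532664454z+1113912729.
\end{align*}
\end{theorem}

The constant $0.00412$ stated in~\cite{NRR} is $\gamma t$, the constant obtained when the root edge is not counted; see the note at the end of Section~\ref{sec:proof}.

We keep from~\cite{NRR} the use of bicoloured maps and the coloured form of Tutte's decompositions, and we quote the same formula from~\cite{BBM}.
The large computations are avoided as follows.
\begin{itemize}
\item The colours at the root edge are recovered by rerooting, so the proof in~\cite{BBM} need not be reopened.
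\item Positivity of the coefficients keeps a $2\times2$ Jacobian matrix bounded.
Hence the substitutions create no new singularity, and $\rho$ comes from the critical curve of arbitrary bicoloured maps, which is rational.
\item Switching between two small submaps shows that $\rho$ is the only dominant singularity.
\end{itemize}
What remains to be calculated is a few identities between the small polynomials displayed below, and some values of explicit rational functions.
One resultant and one test modulo 7 are used at the very end, only to identify $\Pi$ as the minimal polynomial of $\rho$.

The second step is akin to the spectral radius condition for positive systems~\cite[Section VII.6]{FS}.
The third adapts Kesten's method of patterns~\cite{K63} (see also~\cite{M99}); pattern theorems for maps go back to Bender, Gao and Richmond~\cite{BGR}.
Our expansion at $\rho$ is a direct computation in the spirit of the transfer of $3/2$-singularities through substitutions, recently studied by Drmota and Salvy~\cite{DS}.

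\section{Counting bicoloured maps and networks}\label{sec:count}

In this section we express the series of arbitrary and 2-connected bicoloured maps rationally in two parameters, and relate them to $T$.

\subsection{Counting arbitrary maps}

\paragraph{Rerooting.}

A \emph{bicoloured} map is a map whose vertices are coloured black or white, up to exchanging the two colours; equivalently, the root vertex is black.
Monochromatic edges have \emph{type} 1 and weight $a$, and bichromatic edges have type 2 and weight $b$.
Consider a class closed under change of root, and let $C_i(a,b)$ count its members with a root edge of type $i$.
Then
\begin{equation}\label{eq:reroot}
b\,\partial_bC_1=a\,\partial_aC_2,
\end{equation}
since twice either side counts maps with one marked directed edge of each type.

\paragraph{The parametrisation.}

Let $M=1+M_1+M_2$ count all bicoloured maps, the index giving the type of the root edge.
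Put
\begin{align*}
P&=1+3u-u(3+u)s, \qquad Q=1-2(1-u^2)s-u^2s^2,\\
R&=1-u-(3-2u-5u^2)s+(1-u-6u^2-2u^3)s^2+u(1+u)^2s^3.
\end{align*}
Theorem 21 of~\cite{BBM}, written with $\nu=a/b$, $s=S$ and $u=\nu S$, states that near the origin
\begin{equation}\label{eq:BBM}
M(a,b)=\frac{PR}{Q^2}\qquad\text{when}\qquad a=\frac{uQ}{P^2},\quad b=\frac{sQ}{P^2}.
\end{equation}

\paragraph{Rooting at a bichromatic edge.}

Let $\theta=u\partial_u+s\partial_s$, the operator that multiplies each monomial by its degree, and put
\begin{gather*}
K=(1+us)^2-4s(1+u)^2,\qquad V=1-u^2s-3u(1-s),\qquad W=1-s+s^2-us(2-s),\\
L=2-(1+u)s,\qquad Y=(1-u)(1-us),\qquad N=\tfrac12\big((3-2u-u^2+2u^2s)Q-PY\big).
\end{gather*}
Expanding both sides, one checks that
\begin{gather}
3R=2LQ-PW,\qquad \partial_sR-L\,\partial_sQ+W\partial_sP=Y,\label{eq:id1}\\
\begin{aligned}
P(Q+\theta Q)-2Q\,\theta P&=KV,\\
P(2R+\theta R)-3R\,\theta P&=KVL,\\
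Q(N+\theta N)-2N\,\theta Q&=KVY.
\end{aligned}\label{eq:id2}
\end{gather}
The first line of~\eqref{eq:id2} says that $\theta=\kappa\,(a\partial_a+b\partial_b)$, where $\kappa=KV/(PQ)$.
Since $a^2M=u^2R/P^3$, the second says that $\theta(a^2M)=\kappa u^2LQ/P^3$.
As $b=as/u$, the chain rule gives $b\partial_b=s\partial_s-s(\partial_s\log a)\kappa^{-1}\theta$.
We apply this to $a^2M$ and use~\eqref{eq:id1}:
\[
a^2\,b\,\partial_bM=\frac{su^2}{P^3}\Big(\partial_sR-L\,\partial_sQ+\frac{2LQ-3R}{P}\,\partial_sP\Big)=\frac{su^2Y}{P^3}.
\]
By~\eqref{eq:reroot} we have $\theta M_2=\kappa\,b\,\partial_bM$.
Therefore
\begin{equation}\label{eq:thetaM}
\theta M=\frac{KV(LQ-2R)}{Q^3},\qquad \theta M_2=\frac{sKVY}{Q^3}.
\end{equation}
The last line of~\eqref{eq:id2} now shows that $\theta$ annihilates $M_2-sN/Q^2$.
This series has no constant term, so $M_2=sN/Q^2$.
(Up to a misprinted sign, this formula was found in~\cite{NRR} by elimination.)

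\subsection{Counting 2- and 3-connected maps}

\paragraph{Networks.}

A \emph{network} is a 2-connected bicoloured map whose root edge is not weighted; its type is that of the root edge.
Let $D_i(x_1,x_2)$ count networks of type $i$, with weight $x_j$ for each non-root edge of type $j$.
Write $\bx=(x_1,x_2)$ and $\bD=(D_1,D_2)$.
Applying~\eqref{eq:reroot} to $x_1D_1$ and $x_2D_2$ gives
\begin{equation}\label{eq:sym}
\partial D_1/\partial x_2=\partial D_2/\partial x_1.
\end{equation}

A non-empty map consists of its root block, which is a loop, a bridge or 2-connected, with an arbitrary map in each corner~\cite{T63}.
Thus $M_1=x_1(2+D_1)$ and $M_2=x_2(1+D_2)$ for $\bx=(aM^2,bM^2)$.
In terms of the parameters,
\begin{equation}\label{eq:xD}
\bx=\frac{R^2}{Q^3}\,(u,s),\qquad
D_1=\frac{Q(PR-Q^2-sN)}{uR^2}-2,\qquad D_2=\frac{QN}{R^2}-1.
\end{equation}
From now on we view $\bx$ and $\bD$ as rational maps of $(u,s)$, with Jacobian matrices $d\bx$ and $d\bD$.
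They are regular where $QR\neq0$, since $u$ divides $PR-Q^2-sN$, and both are tangent to the identity at the origin.
From~\eqref{eq:id1} and~\eqref{eq:thetaM} we get
\begin{equation}\label{eq:jac}
\frac{\theta x_i}{x_i}=\kappa+\frac{2\,\theta M}{M}=\frac{KVW}{QR},
\qquad\text{and hence}\qquad
\det d\bx=\frac{R^4}{Q^6}\cdot\frac{KVW}{QR}.
\end{equation}

\paragraph{The 3-connected core.}

Let $H_i(y,z)$ count 3-connected bicoloured maps with a root edge of type $i$, where $y$ and $z$ mark non-root edges of types 1 and 2.
In particular $T(z)=zH_2(0,z)$.
By~\cite{T63}, a network is of exactly one of four kinds: a single edge, a parallel composition, a series composition, or a unique 3-connected map whose non-root edges are replaced by networks.
In the last case each edge is replaced by a network of its own type, so these networks are counted by $H_i(D_1,D_2)$.

A network of type $i$ is a non-empty sequence of non-parallel networks of type $i$ placed in parallel, so the latter are counted by $D_i/(1+D_i)$.
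A series composition has type 2 exactly when an odd number of its parts do.
Hence, if $D=D_1+\iota D_2$ with $\iota^2=1$, the non-series networks of the two types are counted by the coefficients of $1$ and $\iota$ in $D/(1+D)$.
Adding the non-parallel and the non-series networks and subtracting $D_i$ leaves $x_i+H_i(D_1,D_2)$.
So, near the origin,
\begin{equation}\label{eq:core}
\bx=\bG(\bD)-\bH(\bD),
\end{equation}
where $\bH=(H_1,H_2)$ and the components of $\bG$ are
\[
G_1(y,z)=1-\frac{y^2}{1+y}-\frac{1+y}{(1+y)^2-z^2},\qquad
G_2(y,z)=\frac{z}{(1+y)^2-z^2}-\frac{z^2}{1+z}.
\]

\paragraph{The critical curve.}

For $s=r^2$ put $k=1+us-2r(1+u)$.
Then $K=k\,(1+us+2r(1+u))$, and
\begin{equation}\label{eq:k}
Q=(1-r)(1+ur)(1+us)+r(1-u)k,\qquad Q-rP=(1+r)(1-ur)k.
\end{equation}
The equation $k=0$ defines the curve
\[
(u,s)=\bc(r)=\Big(\frac{1-2r}{r(2-r)},\,r^2\Big),
\qquad\text{on which}\qquad Q=rP=\frac{6(1-r)^3(1+r)}{(2-r)^2}.
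\]
On this curve, \eqref{eq:id1}, the definition of $N$ and~\eqref{eq:xD} give
\begin{equation}\label{eq:crit}
\frac RQ=\frac{A}{3r(2-r)},\qquad \frac NQ=\frac{B}{2r^2(2-r)^2},\qquad
D_1=-\frac{f}{2A^2},\qquad D_2=\frac{9B}{2A^2}-1,
\end{equation}
where
\begin{gather*}
A=r^5+2r^4-2r^3-8r^2+11r-2,\qquad B=13r^4-34r^3+32r^2-10r+1,\\
f=4r^{10}-2r^9-9r^8+12r^7+12r^6+3r^4-150r^3+216r^2-104r+16.
\end{gather*}
On $[0,1]$ we have
\[
f^{(4)}(r)/24=3+r^2(180-630r^2+840r^4)+r^3(420-252r^2)>0,
\]
so $f$ has at most four roots there, counted with multiplicity.
Its signs at $0$, $1/2$, $3/5$, $1$ alternate, so each of the three intervals between these points contains exactly one root.
The two roots in $[1/2,1]$ are $r_0\approx0.5739775$ and $r_1\approx0.766$, and $D_2(\bc(r_1))\approx0.85$.
We define
\begin{equation}\label{eq:rho}
\rho=D_2(\bc(r_0))=\frac{9B(r_0)}{2A(r_0)^2}-1\approx0.41501.
\end{equation}

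\section{Proof of Theorem~\ref{th:main}}\label{sec:proof}

\paragraph{Locating the singularity.}

We first follow the real curve $D_1=0$ from the origin.

\begin{lemma}\label{lem:path}
The series $T(z)$ converges for $|z|<\rho$.
There is an analytic path $p\colon[0,\rho)\to\mathbb R^2$, contained in $\{K>0\}$ and tending to $\bc(r_0)$, such that $\bD(p(z))=(0,z)$ and
\begin{equation}\label{eq:T}
T(z)=z\,G_2(0,z)-z\,x_2(p(z)).
\end{equation}
\end{lemma}

\begin{proof}
Let $U\subset\mathbb R^2$ be the open set where $QR\ne0$ and both $d\bx$ and $d\bD$ are invertible.
Take $\sigma\in(0,1]$ maximal such that there is an analytic path $p\colon[0,\sigma)\to U$ with $p(0)=(0,0)$ and $\bD(p(z))=(0,z)$.
By~\eqref{eq:core}, for small $z$,
\begin{equation}\label{eq:J}
\bx(p(z))=\bG(0,z)-\bH(0,z),\qquad
J(z):=d\bx\,(d\bD)^{-1}\big|_{p(z)}=d\bG(0,z)-d\bH(0,z).
\end{equation}
The entries of $\bH(0,z)$ and $d\bH(0,z)$ have non-negative coefficients, and~\eqref{eq:J} continues them analytically along $[0,\sigma)$.
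By Pringsheim's theorem they converge there, and~\eqref{eq:J} holds on the whole interval.

\emph{The matrix $J$ is bounded.}
It is symmetric by~\eqref{eq:sym}, it is invertible, and $J(0)$ is the identity.
So it is positive definite throughout.
Entry by entry, it is at most
\[
d\bG(0,z)=\frac1{(1-z^2)^2}\begin{pmatrix}1+z^2&-2z\\-2z&1+z^2\end{pmatrix}
-\frac{z(2+z)}{(1+z)^2}\begin{pmatrix}0&0\\0&1\end{pmatrix}.
\]
The diagonal entries of $J$ are positive and the off-diagonal entries of $d\bG(0,z)$ are non-positive, so
\[
0<\det J\le\det d\bG(0,z)=\frac{1-2z^3-z^4}{(1-z^2)^2(1+z)^2}.
\]
Thus $\sigma<3/4$.
It follows that $J_{11}$ and $J_{22}$ are bounded, and so is $J_{12}$ because $J_{12}^2<J_{11}J_{22}$.
Moreover, for $z>0$ we have $x_1\le G_1(0,z)=-z^2/(1-z^2)<0$, while $x_2$ is increasing, positive and bounded, since its derivative is $J_{22}$.

\emph{The path has a limit at which $QR\neq0$.}
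By~\eqref{eq:jac}, the functions $K$, $Q$ and $R$ stay positive along $p$.
The signs of $x_1$ and $x_2$ then give $u<0<s$ for $z>0$.
The path cannot meet the line $s=1$, where $K=-3(1+u)^2$.
Nor can it meet $u=-1$, where $R=2Q$, $N=(4+s)Q$ and $D_1=-3/4$.
So it stays in $[-1,0]\times[0,1]$, and $k>0$ along it, with $r=\sqrt s$.
Its coordinates are bounded algebraic functions of $z$, so it has a limit $p^*=(u^*,s^*)$ as $z\to\sigma$.

Suppose that $s^*=1$.
Then $K\geq0$ forces $u^*=-1$, so that $Q\to0$.
By~\eqref{eq:k} we have $Q\ge rP$, and hence $3R/Q\ge 2L-W/r\to2$.
This makes $x_2=s(R/Q)^2/Q$ unbounded, a contradiction.
So $s^*<1$, and~\eqref{eq:k} gives $Q(p^*)>0$.
Also $R(p^*)\ne0$, because $x_2(p^*)>0$.

\emph{The limit is $\bc(r_0)$.}
The matrix $d\bD$ or the matrix $d\bx$ is singular at $p^*$, for otherwise the inverse function theorem would extend $p$.
Since $\det d\bx=\det J\,\det d\bD$ and $J$ is bounded, $d\bx$ is singular in either case.
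The definitions of $V$ and $W$ show that they are positive at $p^*$, so $K(p^*)=0$ by~\eqref{eq:jac}.
Hence $p^*=\bc(r)$ with $1/2\le r<1$.
As $\bD(p^*)=(0,\sigma)$, we get $r\in\{r_0,r_1\}$ from~\eqref{eq:crit}, and $\sigma<3/4$ excludes $r_1$.
Thus $\sigma=\rho$, and~\eqref{eq:T} follows from~\eqref{eq:J}.
\end{proof}

\paragraph{The expansion at $\rho$.}

Let $\vartheta=x_1\partial_{x_1}+x_2\partial_{x_2}$.
By~\eqref{eq:jac} we have $\vartheta=\frac{QR}{KVW}\,\theta$, and the factor $K$ in~\eqref{eq:thetaM} cancels:
\begin{equation}\label{eq:vartheta}
\vartheta M=\frac{R(LQ-2R)}{WQ^2},\qquad \vartheta M_2=\frac{sRY}{WQ^2},\qquad
\vartheta D_i=\frac{\vartheta M_i-M_i}{x_i}.
\end{equation}
These functions are analytic at $\bc(r_0)\approx(-0.180763,\,0.329450)$.
Let a dot denote the derivative in $r$ along $\bc$, and put $\lambda=\sqrt{-VW\theta K/(2QR)}$.
Formulas~\eqref{eq:crit} and~\eqref{eq:vartheta} give the following rounded values at $\bc(r_0)$.
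\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{ccccccc}
$\theta K$&$\lambda$&$\theta\vartheta M$&$\vartheta D_1$&$\vartheta D_2$&$\dot D_1$&$\dot D_2$\\
\hline
$-0.7182$&$2.2686$&$0.6523$&$0.4752$&$0.7990$&$-0.8108$&$1.9510$
\end{tabular}
\end{center}

Since $\theta K\neq0$, the points near $\bc(r_0)$ can be written as $e^\eta\bc(r)$, with $(r,\eta)$ local coordinates and $\theta=\partial_\eta$.
Put $\bx_0=\bx(\bc(r))$.
By~\eqref{eq:jac}, the vector $\bx$ is $\bx_0$ multiplied by a scalar $1-\lambda^2\eta^2+O(\eta^3)$.
We may therefore replace $\eta$ by an analytic coordinate $\eps=-\lambda\eta+O(\eta^2)$, which has the sign of $K$, such that
\[
\bx=(1-\eps^2)\,\bx_0,\qquad\text{and so}\qquad\vartheta=-\frac{1-\eps^2}{2\eps}\,\partial_\eps.
\]
As $\vartheta\bD$ is analytic, $\bD$ has no linear term in $\eps$:
\[
\bD=\bd_0-\bd_2\eps^2+\bd_3\eps^3+O(\eps^4),
\]
where the $\bd_j$ depend on $r$ and $\bd_2=\vartheta\bD(\bc(r))$.
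The coefficient of $\eps^3$ in $M=1+2x_1+x_2+\bx\cdot\bD$ is $\mu=\bx_0\cdot\bd_3$.
That of $\eps$ in $\vartheta M$ is then $-3\mu/2$, so at $r_0$
\[
\mu=\frac{2\,\theta\vartheta M}{3\lambda}\approx0.1917.
\]
The symmetry~\eqref{eq:sym} is an identity of rational functions of $(u,s)$.
In the present coordinates it reads $\partial_r\bD\cdot\partial_\eps\bx=\partial_\eps\bD\cdot\partial_r\bx$, and the coefficients of $\eps$ and $\eps^2$ give
\begin{equation}\label{eq:orth}
\bx_0\cdot\dot\bd_0=\dot\bx_0\cdot\bd_2,\qquad \dot\bx_0\cdot\bd_3=0.
\end{equation}

Since $\dot D_1\ne0$, the curve $D_1=0$ is locally an analytic graph $r=r_0+\alpha\eps^2+\beta\eps^3+O(\eps^4)$, with $\alpha=\vartheta D_1/\dot D_1$.
The path $p$ ends along its half $\eps>0$.
On this curve write
\[
z=D_2=\rho-\Lambda\eps^2+\zeta\eps^3+O(\eps^4),\qquad x_2=\xi_0+\xi_2\eps^2+\xi_3\eps^3+O(\eps^4),
\]
where $\Lambda=\vartheta D_2-\alpha\dot D_2\approx1.9424$.
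The coefficients of $\eps^2$ and $\eps^3$ in $\bD$ are $\alpha\dot\bd_0-\bd_2=(0,-\Lambda)$ and $\beta\dot\bd_0+\bd_3=(0,\zeta)$.
Those in $\bx$ are $\alpha\dot\bx_0-\bx_0$ and $\beta\dot\bx_0$.
Hence, by~\eqref{eq:orth},
\[
\xi_2\zeta+\xi_3\Lambda=(\alpha\dot\bx_0-\bx_0)\cdot(\beta\dot\bd_0+\bd_3)-\beta\dot\bx_0\cdot(\alpha\dot\bd_0-\bd_2)=-\mu,
\]
which means that $x_2=\xi_0-(\xi_2/\Lambda)(z-\rho)-(\mu/\Lambda)\eps^3+O(\eps^4)$.
Finally, $\eps$ is an analytic function of $Z=\sqrt{1-z/\rho}$, with $\eps\sim\sqrt{\rho/\Lambda}\,Z$.
By~\eqref{eq:T}, the function $T$ is also analytic in $Z$ at $Z=0$, and
\begin{equation}\label{eq:puiseux}
T(z)=\tau_0-\tau_2Z^2+\tau_3Z^3+O(Z^4),\qquad \tau_3=\mu\,(\rho/\Lambda)^{5/2}\approx0.004045.
\end{equation}

\paragraph{Uniqueness of the dominant singularity.}

The idea is that most maps have many places where one edge can be added or removed freely.

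\begin{lemma}\label{lem:unique}
The function $T$ extends analytically to every point $z_0\ne\rho$ with $|z_0|=\rho$.
\end{lemma}

\begin{proof}
We draw maps in the plane, with the unbounded face to the right of the root edge.
We use twice the fact that the union of two 3-connected graphs sharing at least three vertices is 3-connected.

Take a hexagonal prism, with or without one long diagonal in one of its hexagons, drawn with a quadrangle as outer face.
Surround it by a new 4-cycle, joined to this quadrangle by a perfect matching.
We call the result a \emph{plug}.
It is bipartite, has 22 or 23 inner edges, and is 3-connected because the two 4-cycles span a cube.
The ways to fill a given 4-cycle so as to form a plug are counted, by inner edges, by a polynomial $\varphi(z)=\varphi_0z^{22}+\varphi_1z^{23}$ with $\varphi_0,\varphi_1>0$.
A \emph{cell} of a 3-connected bipartite map $\m$ is a 4-cycle that forms a plug with its interior.
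Let $j(\m)$ be the number of cells and $|\m|$ the number of edges.

\emph{Switching.}
A cell $C$ has no chord, and a path joining two of its vertices through the interior has at least three edges.
So a 4-cycle that enters the interior of $C$ stays in its plug.
It uses at least two inner edges, hence encloses at most 21 edges and is not a cell.
Therefore distinct cells have disjoint interiors.

Refilling a cell $C$ with another plug preserves 3-connectivity: after two vertices are deleted the new plug is still connected, and every vertex outside it can still reach $C$, as it could before.
By disjointness, applied before and after, refilling also preserves the set of cells.
Group together the maps that differ only by refilling cells.
A class with $j$ cells, and with $\ell$ edges not interior to a cell, contributes $z^\ell\varphi(z)^j$ to $T(z)$.
Thus
\begin{equation}\label{eq:classes}
T_q(z):=\sum_\m z^{|\m|}q^{j(\m)}=\sum_{\text{classes}}z^\ell\big(q\varphi(z)\big)^j,\qquad T_1=T.
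\end{equation}

\emph{Insertion.}
We claim that for $0<q<1$ the radius of convergence of $T_q$ exceeds $\rho$.
Properly coloured, $\m$ has $|\m|$ corners at black vertices, and no two of them use the same side of an edge.
Discard the corner of the root vertex in the unbounded face, and let $X$ be any set of the other $|\m|-1$.
For each corner $wvw'$ in $X$, draw a new path $wv'w'$ alongside it in its face, and fill the quadrangle $wvw'v'$ with a fixed plug having 22 inner edges.
This gives a 3-connected bipartite map $\m_X$ with $|\m|+24|X|$ edges.

The vertex $v'$ is the only vertex of degree 3 on its new cell, so $\m_X$ and the set of new cells determine $(\m,X)$.
Also, $v'$ lies in the plug of no other cell, since plugs have minimum degree 3 and only two edges at $v'$ are not interior to its own cell.
Hence every other cell of $\m_X$ is a cell of $\m$, and $j(\m_X)-|X|\le j(\m)$.
Summing over all maps $\m'$ and all sets $E$ of cells of $\m'$, we obtain for $0<z<\rho$
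\[
T(z)=\sum_{\m',E}z^{|\m'|}(1-q)^{|E|}q^{j(\m')-|E|}
\ \ge\ \sum_\m z^{|\m|}q^{j(\m)}\big(1+(1-q)z^{24}\big)^{|\m|-1}.
\]
So the radius of convergence of $T_q$ is at least $\rho\,(1+(1-q)\rho^{24})$, which proves the claim.

Now $|\varphi(z_0)|<\varphi(\rho)$.
Choose $q<1$ with $|\varphi(z_0)|<q\varphi(\rho)$, and then $\rho'>\rho$ with $T_q(\rho')<\infty$.
In a neighbourhood of $z_0$, the sum over classes for $T(z)$ in~\eqref{eq:classes} is dominated term by term by that for $T_q(\rho')$.
It converges uniformly there and gives the required extension.
\end{proof}

By Lemmas~\ref{lem:path} and~\ref{lem:unique} and the analyticity in $Z$, the function $T$ is analytic in a disc of radius larger than $\rho$, slit along $[\rho,\infty)$.
The transfer theorem~\cite[Section VI.3]{FS} then turns~\eqref{eq:puiseux} into
\[
t_n\sim t\,n^{-5/2}\rho^{-n},\qquad t=\frac{3\mu}{4\sqrt\pi}\Big(\frac\rho\Lambda\Big)^{5/2}\approx0.00171.
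\]

\paragraph{The minimal polynomial of $\rho$.}

The polynomial $f$ has no root in $\mathbb F_7$, and in $\mathbb F_7[r]/(f)$ one finds
\[
r^{7^2}=5r^9+\cdots,\qquad r^{7^5}=4r^9+\cdots,\qquad r^{7^{10}}=r.
\]
So modulo 7 it is squarefree, and its irreducible factors have degrees in $\{2,5,10\}$, not all 2 and not all 5.
As the degrees sum to 10, $f$ is irreducible.
Next,
\[
\operatorname{Res}_r\big(f,\;2(1+z)A^2-9B\big)=2^{14}3^{28}\,\Pi(z).
\]
By~\eqref{eq:rho}, $\Pi$ is therefore proportional to the characteristic polynomial of $\rho$ in $\mathbb Q(r_0)$, which is a power of its minimal polynomial with exponent dividing 10.
The product of the roots of $\Pi$ is $3^6\cdot1528001/(2^{20}\cdot281^2)$, and $1528001\equiv2\pmod 3$.
This product is neither a square nor a fifth power, so the exponent is 1 and $\Pi$ is irreducible.
This completes the proof of Theorem~\ref{th:main}.
\qed

\paragraph{Note.}

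The expansion at $\rho$ in the arXiv version of~\cite{NRR} has constant term $0.000104$ and singular coefficient $0.009747$.
These agree with $\tau_0/\rho=G_2(0,\rho)-x_2(\bc(r_0))$ and $\tau_3/\rho$.
It is thus the expansion of $H_2(0,z)=T(z)/z$, and the estimate it yields is $t_{n+1}\sim\gamma t\,n^{-5/2}\gamma^n$, with $\gamma t\approx0.00412$.
As a check, the value $t_{25}=1775$ listed in~\cite{NRR} gives $25^{5/2}\rho^{25}t_{25}\approx0.0016$.

\section{Concluding remarks}\label{sec:conclude}

Equation~\eqref{eq:T} shows that $T$ is algebraic.
Its exact degree, determined in~\cite{NRR}, plays no part in Theorem~\ref{th:main}, and we have not rederived it.

It is observed in~\cite{NRR} that counting labelled bipartite planar graphs calls for a further variable marking vertices, and that the minimal polynomials then have about $10^7$ terms.
The bound on $J$ uses only the network decomposition, and Lemma~\ref{lem:unique} uses no equation for $T$.
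Both arguments may therefore be useful for that problem.

\begin{thebibliography}{9}

\bibitem{BGR}
E.~A. Bender, Z.-C. Gao, and L.~B. Richmond.
Submaps of maps. I. General 0--1 laws.
\emph{J. Combin. Theory Ser. B}, 55:104--117, 1992.

\bibitem{BBM}
O.~Bernardi and M.~Bousquet-M\'elou.
Counting colored planar maps: algebraicity results.
\emph{J. Combin. Theory Ser. B}, 101:315--377, 2011.

\bibitem{DS}
M.~Drmota and Z.~Salvy.
Asymptotic transfer in critical recursive composition schemes.
arXiv:2603.06185, 2026.

\bibitem{FS}
P.~Flajolet and R.~Sedgewick.
\emph{Analytic Combinatorics}.
Cambridge University Press, 2009.

\bibitem{K63}
H.~Kesten.
On the number of self-avoiding walks.
\emph{J. Math. Phys.}, 4:960--969, 1963.

\bibitem{LW04}
V.~A. Liskovets and T.~R.~S. Walsh.
Enumeration of Eulerian and unicursal planar maps.
\emph{Discrete Math.}, 282:209--221, 2004.

\bibitem{M99}
N.~Madras.
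A pattern theorem for lattice clusters.
\emph{Ann. Comb.}, 3:357--384, 1999.

\bibitem{NRR}
M.~Noy, C.~Requil\'e, and J.~Ru\'e.
Enumeration of rooted 3-connected bipartite planar maps.
\emph{C. R. Math. Acad. Sci. Paris}, 362:143--158, 2024. arXiv:2202.13929.

\bibitem{T63}
W.~T. Tutte.
A census of planar maps.
\emph{Canad. J. Math.}, 15:249--271, 1963.

\end{thebibliography}

\end{document}
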